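\documentclass[final,3p,times,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,bm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\av}{\bm{a}}
\newcommand{\ov}{\bm{\omega}}
\newcommand{\sv}{\bm{\sigma}}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Kinematical vortical effect and gravitational chiral anomaly for fields with arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinematical vortical effect (KVE) is a contribution to the axial current that is cubic in the vorticity and acceleration of a fluid and encodes the gravitational chiral anomaly. Its coefficients are known for the Dirac field and for the Rarita-Schwinger-Adler (RSA) model, and a formula for arbitrary spin has been conjectured. Here the RSA model is embedded in a family of free conformal chiral fields with one member for each nonzero spin, and their equilibrium axial current is found to all orders in thermal vorticity. The expansion terminates at third order, which establishes the conjectured all-orders form of the RSA current. In this family the arbitrary-spin formula holds for every half-integer spin. It fails for every integer spin, where the acceleration term is absent; the correct formula is derived and is confirmed for the Maxwell field. For every spin, the KVE agrees with the anomaly obtained independently from the index theorem.
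\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec intro}

Quantum anomalies constrain the equilibrium currents of a relativistic fluid even when the external fields that produce the anomaly are switched off. The best known example is the chiral vortical effect (CVE). Its dependence on the chemical potential $\mu$ is fixed by the gauge anomaly \cite{Son}, and its dependence on the temperature $T$ has been linked to the gravitational chiral anomaly \cite{Landsteiner,Jensen,Stone}
\begin{equation}
\nabla_\mu j_A^\mu=\mathscr{N}\,\epsilon^{\mu\nu\alpha\beta}R_{\mu\nu\lambda\rho}R_{\alpha\beta}{}^{\lambda\rho}\,,
\label{anomaly}
\end{equation}
where $\mathscr N=1/(384\pi^2)$ for the Dirac field. Through third order in gradients, the axial current of massless particles in flat space is
\begin{equation}
j_A^\mu=\left(\sigma_TT^2+\sigma_\mu\mu^2+\lambda_1\omega^2+\lambda_2a^2\right)\omega^\mu\,,
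\label{current}
\end{equation}
with the vorticity $\omega^\mu=\frac12\varepsilon^{\mu\nu\alpha\beta}u_\nu\partial_\alpha u_\beta$ and the acceleration $a^\mu=u^\nu\partial_\nu u^\mu$ of the flow $u^\mu$. The last two terms form the kinematical vortical effect (KVE). Prokhorov, Teryaev and Zakharov showed in \cite{PTZprl} that
\begin{equation}
\lambda_1-\lambda_2=32\,\mathscr N\,.
\label{relation}
\end{equation}

In \cite{PTZ} the same authors tested (\ref{relation}) in the Rarita-Schwinger-Adler (RSA) model \cite{Adler}, which contains one spin 3/2 and two spin 1/2 contributions and has $\mathscr N=-19/(384\pi^2)$ \cite{PTZanom}. They evaluated the required four-point functions at $\mu=0$ by computer algebra and made two conjectures. The first is that their result, combined with the CVE found in \cite{PTZcve}, gives the current to all orders:
\begin{equation}
j^\mu_{A,RSA}=\left(\frac56T^2+\frac{5}{2\pi^2}\mu^2-\frac{53}{24\pi^2}\omega^2-\frac{5}{8\pi^2}a^2\right)\omega^\mu\,.
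\label{rsa}
\end{equation}
The second is an interpolation from $S=1/2$ and $S=3/2$ to an arbitrary spin $S$:
\begin{equation}
\lambda_1^S=\frac{S-8S^3}{12\pi^2}\,,\qquad \lambda_2^S=-\frac{S}{4\pi^2}\,.
\label{hypo}
\end{equation}

To our knowledge, neither conjecture has been settled. All-orders currents are known for the Dirac field \cite{Palermo}, and the KVE has been extended to backgrounds with a cosmological constant \cite{Khakimov}. For higher spins, there are results for the CVE in kinetic theory \cite{Huang}, for the exact spin polarization \cite{PalermoSpin}, and for the first-order axial conductivity of the massive Rarita-Schwinger field \cite{Buzzegoli}. None of these determines $\lambda_1$ and $\lambda_2$ for a new value of the spin.

In this paper we embed the RSA model in a family of free conformal fields, one for each nonzero spin, and sum the gradient expansion for the whole family. We extract the contribution of spin $S$ by subtracting the lower helicities, as was done for $S=3/2$ in \cite{PTZ}. The result, to all orders, is
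\begin{align}
j^\mu_{A,S}&=2S\left(\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}-\frac{8S^2-1}{24\pi^2}\,\omega^2-\frac{a^2}{8\pi^2}\right)\omega^\mu\,, && S=\tfrac12,\tfrac32,\tfrac52,\dots\,,
\label{mainF}\\
j^\mu_{A,S}&=2S\left(\frac{T^2}{3}+\frac{2S^2-1}{6\pi^2}\,\omega^2\right)\omega^\mu\,, && S=1,2,3,\dots\,.
\label{mainB}
\end{align}
For bosons we take $\mu=0$ and use an infrared prescription that can affect only a term linear in $T$. Equation (\ref{mainF}) establishes (\ref{rsa}), and it establishes (\ref{hypo}) for all half-integer spins in this family. Equation (\ref{mainB}) replaces (\ref{hypo}) for integer spins. We do not assume (\ref{relation}); we verify it for every spin.

We use $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$, $\varepsilon^{0123}=1$ and $\hbar=c=k_B=1$. In the local rest frame $\omega^\mu=(0,\ov)$ and $a^\mu=(0,\av)$, so that $\omega^2=-|\ov|^2$ and $a^2=-|\av|^2$.

\section{Equilibrium currents associated with the light-cone singularity}
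\label{sec residue}

We first reduce the equilibrium average of a bilinear operator to a residue. The starting point is the Kubo-Martin-Schwinger (KMS) condition, which has been applied to rotating and accelerated states in \cite{Becattini,Palermo,Ambrus}. The mechanism that truncates the gradient expansion is akin to the termination of the Sommerfeld expansion discussed in \cite{Stone}.

Place the observation point at the origin and go to its rest frame. The Zubarev density operator of global equilibrium \cite{Zubarev} is
\begin{equation}
\hat\rho=\frac1Z\,e^{-(\hat H-\mu\hat Q)/T}\,,\qquad \hat H=u_\mu\hat P^\mu-\frac T2\varpi_{\mu\nu}\hat J^{\mu\nu}\,,
\label{rho}
\end{equation}
where $\varpi$ is the thermal vorticity and $T,\mu,u$ are taken at the origin. The operator $\hat H$ generates the flow of the Killing vector $u+Mx$, where $M=T\varpi$ acts as
\begin{equation}
Mx=\left(\av\cdot\bm x\,,\ \av\,x^0+\ov\times\bm x\right).
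\end{equation}
This flow is
\begin{equation}
x\mapsto x_t=\Lambda_tx+X_t\,,\qquad \Lambda_t=e^{tM}\,,\qquad X_t=\int_0^t\Lambda_{t'}u\,dt'\,.
\end{equation}
A field in a Lorentz representation $\mathcal D$ evolves as $\Phi_t(x)=e^{i\hat Ht}\Phi(x)e^{-i\hat Ht}=\mathcal D(\Lambda_t)^{-1}\Phi(x_t)$.

Let $\Phi$ be a free field of unit charge. Suppose that $\langle0|\Phi(x)\bar\Phi(0)|0\rangle$ is the boundary value, at $x^0\to x^0-i0$, of a rational function $G(x)$ with poles only on the light cone. For $x$ and $x'$ near the origin define
\begin{equation}
W_>(t)=\langle\Phi_t(x)\bar\Phi(x')\rangle\,,\qquad W_<(t)=\langle\bar\Phi(x')\Phi_t(x)\rangle\,,\qquad f(t)=\mathcal D(\Lambda_t)^{-1}G(x_t-x')\,,
\end{equation}
where the row index of each matrix is that of $\Phi$. Below, upper signs refer to fermions and lower signs to bosons. In the vacuum $W_>=f(t-i0)$ and $W_<=\mp f(t+i0)$. The (anti)commutator is a c-number, so in any state
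\begin{equation}
W_>\pm W_<=C(t)\equiv f(t-i0)-f(t+i0)\,.
\end{equation}
The orbit $x_t$ is timelike, so it crosses each half of the light cone of $x'$ once. Hence $C(t)$ is supported at two points near $t=0$, which merge when $x=x'$. By Rouch\'e's theorem, these are the only poles of $f$ in a small fixed disc $|t|\le\epsilon<1/T$.

Cyclicity of the trace gives $W_>(t-i/T)=e^{-\mu/T}W_<(t)$. In terms of the frequency $E$ conjugate to $t$, this means $(e^{(E-\mu)/T}\pm1)\,W_<(E)=C(E)$. Thus $W_<$ is the convolution of $C$ with the Fourier transform $\tilde n(t)=\int\frac{dE}{2\pi}e^{-iEt}n(E)$ of the Fermi or Bose distribution. For $0<\mathrm{Im}\,t<1/T$,
\begin{equation}
W_<(t)=\oint dt'\,\tilde n(t-t')f(t')\,,\qquad
\tilde n_F(t)=\frac{iT e^{-i\mu t}}{2\sinh\pi Tt}\,,\qquad \tilde n_B(t)=-\frac{iT}{2}\coth\pi Tt\,.
\label{conv}
\end{equation}
The contour runs counterclockwise around the real poles of $f$ and does not enclose $t$.

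For fermions this solution is unique among tempered distributions. For bosons we have set $\mu=0$ and taken the principal value at $E=0$. The KMS condition then leaves a term proportional to $\delta(E)$ undetermined, which reflects the infrared boundary condition on the static Matsubara mode. That mode enters the correlator as $T$ times the Green function of a temperature-independent three-dimensional problem. The static component of (\ref{conv}) is also proportional to $T$. A different prescription therefore changes the current by a term linear in $T$, and leaves $\sigma_T$, $\lambda_1$ and $\lambda_2$ unchanged.

For small $t$, enlarge the contour in (\ref{conv}) to $|t'|=\epsilon$. The pole at $t'=t$ adds $\pm f(t)$, which is exactly the subtraction of the vacuum value of $W_<$. We can then set $t=0$:
\begin{equation}
\langle:\!\bar\Phi(x')\Phi(x)\!:\rangle=\oint_{|t|=\epsilon}\frac{dt}{2\pi i}\,\Theta(t)f(t)\,,\qquad
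\Theta_F=\frac{\pi Te^{i\mu t}}{\sinh\pi Tt}\,,\qquad \Theta_B=-\pi T\coth\pi Tt\,.
\label{contour}
\end{equation}
The right-hand side is analytic in $x$ and $x'$, so derivatives may be taken under the integral. Let $\mathcal J^\mu(t)$ be the result of applying the vertex of a bilinear current to $f$, taking the trace and setting $x=x'=0$. Then
\begin{equation}
j^\mu=\Res_{t=0}\ \Theta(t)\,\mathcal J^\mu(t)\,.
\label{residue}
\end{equation}

We have used only the field algebra, cyclicity of the trace and temperedness in $t$. These hold term by term in the expansion of (\ref{rho}) in $\varpi$, which is what defines the transport coefficients. Thus (\ref{residue}) sums that expansion. We make no claim about the effects of boundaries or about the region where the Killing vector is not timelike.

\section{Conformal chiral models for fields with arbitrary spin}
\label{sec models}

The RSA action for a vector-spinor $\psi_\mu$ and a Dirac field $\chi$ is \cite{Adler}
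\begin{equation}
\int d^4x\left(-\varepsilon^{\lambda\rho\mu\nu}\bar\psi_\lambda\gamma_5\gamma_\mu\partial_\nu\psi_\rho+i\bar\chi\gamma^\mu\partial_\mu\chi-im\,\bar\chi\gamma^\mu\psi_\mu+im\,\bar\psi_\mu\gamma^\mu\chi\right),
\end{equation}
and (\ref{rsa}) refers to the limit $m\to\infty$. After the rescaling $\chi\to\chi/m$, the kinetic term of $\chi$ and its contribution to the current disappear in this limit. The field $\chi$ becomes a Lagrange multiplier that imposes $\gamma^\mu\psi_\mu=0$. On such fields the first term is proportional to $\bar\psi^\rho\gamma^\nu\partial_\nu\psi_\rho$. The RSA model is therefore the theory of an unconstrained field in the representation $(1,\frac12)$, together with its parity image. In this form it extends to any spin.

Let $\mathsf R$ and $\mathsf L$ be the spaces of right- and left-handed Weyl spinors. With $\sigma^\mu=(1,\sv)$ and $\bar\sigma^\mu=(1,-\sv)$, a vector $v$ defines covariant maps
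\begin{equation}
\hat v=v_\mu\sigma^\mu:\mathsf R\to\mathsf L\,,\qquad \tilde v=v_\mu\bar\sigma^\mu:\mathsf L\to\mathsf R\,,\qquad \hat v\tilde v=v^2\,.
\end{equation}
We realize $V_{p,q}=\mathrm{Sym}^p\mathsf R\otimes\mathrm{Sym}^q\mathsf L$ as the polynomials in two auxiliary row spinors $\xi,\eta$ spanned by $(\xi r)^p(\eta l)^q$, with $r\in\mathsf R$ and $l\in\mathsf L$. The operators
\begin{equation}
\Gamma^\mu=\eta\,\sigma^\mu\frac{\partial}{\partial\xi}:\ V_{p,q}\to V_{p-1,q+1}\,,\qquad \Gamma(v)=v_\mu\Gamma^\mu\,,
\end{equation}
commute with each other and satisfy $\Gamma^\mu\Gamma_\mu=0$. The conjugate $\bar\Phi$ is defined by the Fock scalar product combined with the exchange $\xi\leftrightarrow\eta$. This pairs $V_{p,q}$ invariantly with $V_{q,p}$ and makes $\Gamma^\mu$ self-adjoint.

For a spin $s$, set $n=1$ if $s$ is half-integer and $n=2$ if $s$ is a positive integer. The right-handed field of the model has the action
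\begin{equation}
\int d^4x\ \bar\Phi\,(i\Gamma^\mu\partial_\mu)^n\Phi\,,\qquad \Phi\in V_{p,q}\,,\qquad p=s+\frac n2\,,\quad q=s-\frac n2\,,
\label{action}
\end{equation}
with the usual connection between spin and statistics. Its Noether current is
\begin{equation}
j_R^\mu=\bar\Phi\Gamma^\mu\Phi\quad(n=1)\,,\qquad
j_R^\mu=i\left(\bar\Phi\Gamma^\mu\Gamma^\nu\partial_\nu\Phi-\partial_\nu\bar\Phi\,\Gamma^\nu\Gamma^\mu\Phi\right)\quad(n=2)\,.
\label{noether}
\end{equation}
We add the parity image and define $j_A=j_R-j_L$.

By the Clebsch-Gordan rule, (\ref{action}) is the only invariant action of order $n$ for this representation, up to a factor that cancels in $\langle j^\mu\rangle$. So $s=1/2$ is the Dirac field and $s=3/2$ is the RSA model. The actions themselves are known. They describe the conformal non-gauge fields of \cite{Kuzenko,Ponds}. The case $s=1$ is the antisymmetric tensor of conformal supergravity, and for $n=1$ the kinetic operators are the higher-spin Rarita-Schwinger operators, whose fundamental solutions were found in \cite{Bures}. For $s\ge1$ the state space has an indefinite metric. Positivity is not used in our derivation.

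We will need one trace identity. For matrices $A:\mathsf L\to\mathsf R$ and $B:\mathsf R\to\mathsf L$, define
\begin{equation}
U(A,B):\ V_{q,p}\to V_{p,q}\,,\qquad (\xi r)^q(\eta l)^p\mapsto(\xi Al)^p(\eta Br)^q\,.
\end{equation}
The operator $e^{\Gamma(v)}U(A,B)$ is induced on polynomials by the matrix $Y=\left(\begin{smallmatrix}0&A\\B&\hat vA\end{smallmatrix}\right)$ acting on $\mathsf R\oplus\mathsf L$. Its traces on polynomials of total degree $N$ are therefore the coefficients of $\kappa^N$ in $1/\det(1-\kappa Y)$. For $\det A=\det B=1$ and $z=\kappa^2$,
\begin{equation}
\det(1-\kappa Y)=\det(1-\kappa\hat vA-zBA)=\Delta-\kappa\,\tau(v)+z\,v^2\,,
\end{equation}
where
\begin{equation}
\Delta=1-z\tr BA+z^2\,,\qquad \tau(v)=\tr\hat v\,(A-zB^{-1})\,.
\label{deltatau}
\end{equation}
The term of order $n$ in $v$ has a nonzero trace only on the spaces $V_{q,p}$ with $p-q=n$. Expanding to first and second order, we obtain
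\begin{align}
\sum_q z^q\tr\left[\Gamma(v)U\right]&=\frac{\tau(v)}{\Delta^2}\,, && n=1\,,\label{trace1}\\
\sum_s z^s\tr\left[\Gamma(v)\Gamma(w)U\right]&=2z\,\frac{\tau(v)\tau(w)-\Delta\,v\cdot w}{\Delta^3}\,, && n=2\,.\label{trace2}
\end{align}

The vacuum two-point function of (\ref{action}) is
\begin{equation}
G(x)=c_n\,\frac{U(\tilde x,\hat x)}{(x^2)^{q+2}}\,,\qquad c_1=\frac{i}{2\pi^2}\,,\qquad c_2=\frac{1}{4\pi^2(s+1)}\,.
\label{G}
\end{equation}
To check this, put $\alpha=\xi\tilde xl$ and $\beta=\eta\hat xr$. The identities $\sigma^\mu\bar\sigma_\mu=4$, $\sigma^\mu_{ab}\bar\sigma_{\mu\,cd}=2\delta_{ad}\delta_{cb}$ and $(\eta\sigma^\mu r')(\eta\sigma_\mu r)=0$ give
\begin{equation}
\Gamma(\partial)\frac{\alpha^p\beta^q}{(x^2)^{q+2}}
=p\,\partial_\mu\frac{(\eta\sigma^\mu\tilde xl)\,\alpha^{p-1}\beta^q}{(x^2)^{q+2}}
=p\,\big[4-2(q+2)+2(p-1)\big]\frac{(\eta l)\,\alpha^{p-1}\beta^q}{(x^2)^{q+2}}\,.
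\end{equation}
Since $\Gamma(x)\alpha^p\beta^q=p\,x^2(\eta l)\alpha^{p-1}\beta^q$, this identity and its adjoint read
\begin{equation}
\Gamma^\nu\partial_\nu G=\frac{2(n-1)}{x^2}\,\Gamma(x)G\,,\qquad \partial_\nu G\,\Gamma^\nu=\frac{2(n-1)}{x^2}\,G\,\Gamma(x)\,.
\label{dG}
\end{equation}
For $n=1$ this is the field equation. For $n=2$ a second application of $\Gamma(\partial)$ gives zero, because $\Gamma^\mu\Gamma_\mu=0$.

For the Feynman boundary value $G_F$, homogeneity and Schur's lemma then imply that $(i\Gamma(\partial))^nG_F$ is a scalar multiple of $\delta^4(x)$. To find the multiple, use (\ref{trace1}) and (\ref{trace2}) with $A=B^{-1}=\tilde x/\sqrt{x^2}$. For both values of $n$ they give
\begin{equation}
\tr\left[\Gamma^\mu(i\Gamma(\partial))^{n-1}G\right]=i\,(p+1)(q+1)\,\partial^\mu D\,,\qquad D=-\frac1{4\pi^2x^2}\,.
\end{equation}
As $\Box D_F=-i\delta^4$ and $\dim V_{p,q}=(p+1)(q+1)$, we find $(i\Gamma(\partial))^nG_F=i\delta^4$, as required.

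Next we determine the helicity content. For the momentum $(E,0,0,k)$ the kinetic operator is
\begin{equation}
\left[(E-k)\,\eta_1\partial_{\xi_1}+(E+k)\,\eta_2\partial_{\xi_2}\right]^n .
\end{equation}
It preserves the helicity $h$. A monomial of helicity $h$ has total degree $s-h$ in $\xi_2$ and $\eta_2$. For $h\ge n/2$, such monomials in both $V_{p,q}$ and $V_{q,p}$ are labelled by the power $0,\dots,s-h$ of $\eta_2$. In this basis the operator is triangular, and its diagonal entries are nonzero multiples of $(E-k)^n$. The determinant of the block is thus proportional to $(E-k)^{n(s-h+1)}$. Negative helicities give the antiparticles. For $n=2$ there is also a block with $h=0$, which describes scalars and is assigned no axial current.

Helicity $S$ therefore occurs with multiplicity $n(s-S+1)$. For $s=3/2$ these are the spin 3/2 and the two spin 1/2 contributions of the RSA model. For any quantity $O(s)$ we define the spin-$S$ contributions $O_S$ by
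\begin{equation}
O(s)=\sum_{S=n/2}^{s}n\,(s-S+1)\,O_S\,,\qquad\text{that is,}\qquad O_S=\frac{O(S)-2O(S-1)+O(S-2)}{n}\,,
\label{subtract}
\end{equation}
where $O(s)=0$ for $s<n/2$ and the sum runs in unit steps. This is the only assignment that is additive over helicities. In a generating function it amounts to multiplication by $(1-z)^2/n$.

Finally, we compute the anomaly. By Lorentz invariance, the determinant of the kinetic operator is a multiple of a power of the squared momentum. It is not identically zero, since the inverse (\ref{G}) exists. The covariantized operator is therefore elliptic on a closed Riemannian spin manifold, and its index does not depend on curvature couplings. The Atiyah-Singer theorem for operators associated with the spin structure \cite{Atiyah} gives this index, in the convention in which the Dirac index is $\int\hat A$, as
\begin{equation}
\int\hat A\ \frac{\ch V_{p,q}-\ch V_{q,p}}{\ch\mathsf R-\ch\mathsf L}\,,\qquad \hat A=1-\frac{p_1}{24}\,.
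\label{index}
\end{equation}
Put $d_1=p+1$ and $d_2=q+1$. The Chern characters are
\begin{equation}
\ch V_{p,q}=\frac{\sinh d_1\theta_R}{\sinh\theta_R}\,\frac{\sinh d_2\theta_L}{\sinh\theta_L}\,,\qquad
\frac{\sinh d\theta}{d\sinh\theta}=1+\frac{d^2-1}{6}\theta^2+\frac{(d^2-1)(3d^2-7)}{360}\theta^4+\dots\,,
\end{equation}
where $\theta_R^2+\theta_L^2=p_1/2$ and $p_1$ is the Pontryagin class. The ratio in (\ref{index}) equals $\frac16d_1d_2(d_1^2-d_2^2)\left[1+(d_1^2+d_2^2-5)\,p_1/40\right]$. In units of the Dirac index, and with $\nu=s+1$, we find
\begin{equation}
I(s)=\frac{n}{15}\,\nu\left(\nu^2-\frac{n^2}{4}\right)\left(20-6\nu^2-\frac{3n^2}{2}\right).
\label{I}
\end{equation}
The value $I(3/2)=-19$ agrees with \cite{Homma,PTZanom}, and $I(1)=-8$ agrees with the tensor-field anomaly given in \cite{Beccaria}.

The polynomial (\ref{I}) vanishes at $s=n/2-1$ and $s=n/2-2$, and it equals $\frac{n}{15}(20\nu^3-6\nu^5)$ up to a term linear in $\nu$. Hence (\ref{subtract}) gives $I_S=4(S-2S^3)$. The integrated anomaly is proportional to the index, with the opposite sign for commuting fields, so
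\begin{equation}
\mathscr N(s)=(-1)^{2s+1}\frac{I(s)}{384\pi^2}\,,\qquad \mathscr N_S=(-1)^{2S+1}\,\frac{S-2S^3}{96\pi^2}\,.
\label{NS}
\end{equation}
The second formula is the known anomaly of a massless field of spin $S$ \cite{Christensen,Duff}, including the sign due to statistics (see also \cite{PTZvector}). This supports the identification (\ref{subtract}).

\section{KVE in the conformal chiral models: all orders of the density operator}
\label{sec calc}

We now evaluate (\ref{residue}). The transformation $\Lambda_t$ acts on $\mathsf R$ and $\mathsf L$ by
\begin{equation}
R_t=e^{\,t(\av-i\ov)\cdot\sv/2}\,,\qquad L_t=e^{-t(\av+i\ov)\cdot\sv/2}\,.
\end{equation}
It is convenient to view the chord $X_t$ from the midpoint of the orbit:
\begin{equation}
y=\Lambda_{-t/2}X_t=\int_{-t/2}^{t/2}\Lambda_{t'}u\,dt'\,,\qquad |y|=\sqrt{y^2}=t+O(t^3)\,,\qquad e=\frac{y}{|y|}\,.
\end{equation}
Here $|y|$ is odd in $t$ and $e$ is even. Covariance of (\ref{G}) gives
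\begin{equation}
\mathcal D(\Lambda_t)^{-1}G(X_t)=c_n|y|^{n-4}\,U(A,B)\,,\qquad A=R_{-t/2}\,\tilde e\,L_{-t/2}\,,\qquad B=L_{-t/2}\,\hat e\,R_{-t/2}\,.
\label{AB}
\end{equation}
Both matrices have unit determinant, and $B(t)^{-1}=A(-t)$. Let $A_+$ and $A_-$ be the parts of $A$ that are even and odd in $t$. Then (\ref{deltatau}) becomes
\begin{equation}
\tau(v)=(1-z)\tr\hat vA_++(1+z)\tr\hat vA_-\,,
\label{tau}
\end{equation}
and $\Delta$ is even in $t$.

Now insert the vertices (\ref{noether}). For $n=2$, by (\ref{dG}), the two derivative terms produce $2\Gamma(\Lambda_{-t}X_t)/y^2$ and $2\Gamma(X_t)/y^2$. In both cases we obtain
\begin{equation}
\mathcal J^\mu=\frac{i\,\mathcal T^\mu}{2\pi^2|y|^3}\,,\qquad
\mathcal T^\mu=\begin{cases}\tr\left[\Gamma^\mu U\right], & n=1\,,\\[3pt] \dfrac{1}{s+1}\tr\left[\Gamma^\mu\Gamma(w)U\right], & n=2\,,\end{cases}
\qquad w=(\Lambda_{-t/2}+\Lambda_{t/2})\,e\,.
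\label{JT}
\end{equation}
The function $t^3\mathcal J^\mu$ is analytic at $t=0$ and depends on $t$ only through $t\av$ and $t\ov$. Since $\Theta$ has a simple pole, only the terms up to $t^3$ contribute to (\ref{residue}). \emph{All terms of the gradient expansion beyond the third order therefore vanish, for every spin.}

For $n=1$, (\ref{trace1}) and (\ref{tau}) give
\begin{equation}
\sum_qz^q\,\mathcal T^\mu=\frac{1-z}{\Delta^2}\tr\sigma^\mu A_++\frac{1+z}{\Delta^2}\tr\sigma^\mu A_-\,.
\label{genF}
\end{equation}
For $n=2$ the weight $\Theta_B$ is odd, so only the part of $\mathcal T^\mu$ that is odd in $t$ is needed. The two terms of $w$ correspond to the matrices $L_{-t/2}\hat eR_{t/2}$ and $L_{t/2}\hat eR_{-t/2}$. They contribute $\tr L_t-z\tr R_t$ and $\tr R_t-z\tr L_t$ to $\tau(w)$, so that
\begin{equation}
\tau(w)=(1-z)(\tr R_t+\tr L_t)\,.
\end{equation}
This expression and $w$ itself are even in $t$. The odd part of (\ref{trace2}) is then $2z(1-z^2)\Delta^{-3}(\tr R_t+\tr L_t)\tr\hat vA_-$. The identity $2z(1-z^2)\Delta^{-3}=(z\partial_z+1)(z\Delta^{-2})$ cancels the factor $1/(s+1)$ in (\ref{JT}), and we find
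\begin{equation}
\sum_sz^s\,\mathcal T^\mu_{\rm odd}=\frac{z}{\Delta^2}\,(\tr R_t+\tr L_t)\tr\sigma^\mu A_-\,.
\label{genB}
\end{equation}

It remains to expand one $2\times2$ matrix. From $M^2u=(|\av|^2,\ov\times\av)$ we have
\begin{equation}
|y|^{-3}=\frac1{t^3}\left(1-\frac{t^2|\av|^2}{8}+O(t^4)\right),\qquad \tilde e=1+\frac{t^2}{24}(\ov\times\av)\cdot\sv+O(t^4)\,.
\label{yexp}
\end{equation}
Write $A=e^{tg_-}\,\tilde e\,e^{tg_+}$ with $g_\pm=(i\ov\pm\av)\cdot\sv/4$, and use
\begin{equation}
16\,g_\pm^2=|\av|^2-|\ov|^2\pm2i\,\ov\cdot\av\,,\qquad 16\,g_-g_+=-|\av|^2-|\ov|^2-2(\ov\times\av)\cdot\sv\,.
\end{equation}
At order $t^3$ the two exponentials alone give $\frac{i}{48}\left[(|\av|^2-|\ov|^2)\ov-(\ov\cdot\av)\av\right]\cdot\sv$. The correction to $\tilde e$ adds $\frac{i}{48}\left[(\ov\times\av)\times\av\right]\cdot\sv$, which cancels all dependence on $\av$ at this order. The result is
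\begin{equation}
A_+=1-\frac{t^2|\ov|^2}{8}-\frac{t^2}{12}(\ov\times\av)\cdot\sv+O(t^4)\,,\qquad
A_-=\frac{it}{2}\left(1-\frac{t^2|\ov|^2}{24}\right)\ov\cdot\sv+O(t^5)\,.
\label{Aexp}
\end{equation}
The matrix $BA=A(-t)^{-1}A(t)=1+it\,\ov\cdot\sv+O(t^2)$ has unit determinant, and its trace is even in $t$. Therefore, up to $O(t^4)$,
\begin{equation}
\Delta=(1-z)^2+z\,t^2|\ov|^2\,,\qquad \tr R_t+\tr L_t=4+\frac{t^2}{2}\left(|\av|^2-|\ov|^2\right).
\label{Dexp}
\end{equation}

Following (\ref{subtract}), we multiply (\ref{genF}) and (\ref{genB}) by $(1-z)^2/n$ and use
\begin{equation}
\frac{(1-z)^2}{\Delta^2}=\frac{1}{(1-z)^2}-\frac{2z\,t^2|\ov|^2}{(1-z)^4}+O(t^4)\,.
\end{equation}
For half-integer spin, the coefficient of $z^{S-1/2}$ is $\mathcal T^\mu_S=E_S\tr\sigma^\mu A_++F_S\tr\sigma^\mu A_-$, where
\begin{equation}
E_S=1-\left(S^2-\tfrac14\right)t^2|\ov|^2\,,\qquad F_S=2S\left[1-\tfrac13\left(S^2-\tfrac14\right)t^2|\ov|^2\right].
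\label{EF}
\end{equation}
For integer spin, the coefficient of $z^S$ is $F_S\tr\sigma^\mu A_-$, where
\begin{equation}
F_S=2S\left[1+\tfrac18t^2\left(|\av|^2-|\ov|^2\right)-\tfrac13\left(S^2-1\right)t^2|\ov|^2\right].
\label{FB}
\end{equation}
The corrections to (\ref{EF}) and (\ref{FB}) are $O(t^4)$.

For fermions, (\ref{JT}), (\ref{yexp}), (\ref{Aexp}) and (\ref{EF}) give, up to $O(t)$,
\begin{align}
\mathcal J_S^0&=\frac{i}{\pi^2t^3}\left[1-\frac{t^2}{8}\left(|\av|^2+(8S^2-1)|\ov|^2\right)\right],\nonumber\\
\bm{\mathcal J}_S&=-\frac{S\,\ov}{\pi^2t^2}\left[1-\frac{t^2|\av|^2}{8}-\frac{(8S^2-1)\,t^2|\ov|^2}{24}\right]-\frac{i\,\ov\times\av}{12\pi^2t}\,.
\label{JF}
\end{align}
The thermal weight is
\begin{equation}
t\,\Theta_F=1+i\mu t-\left(\frac{\mu^2}{2}+\frac{\pi^2T^2}{6}\right)t^2-\frac{i\mu}{6}\left(\mu^2+\pi^2T^2\right)t^3+\dots\,.
\end{equation}
Taking the residue, we obtain the complete right-handed current
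\begin{align}
j^\mu_{R,S}={}&\mu\left(\frac{T^2}{6}+\frac{\mu^2}{6\pi^2}-\frac{a^2+(8S^2-1)\,\omega^2}{8\pi^2}\right)u^\mu+\frac{\mu}{12\pi^2}\,\ell^\mu\nonumber\\
&+S\left(\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}-\frac{8S^2-1}{24\pi^2}\,\omega^2-\frac{a^2}{8\pi^2}\right)\omega^\mu\,,
\label{jR}
\end{align}
where $\ell^\mu=(0,\ov\times\av)$ in the rest frame. By parity, the left-handed current has the opposite sign in the second line. The two chiralities may be given different chemical potentials, so (\ref{jR}) also determines the vector and axial currents with a chiral imbalance. For equal chemical potentials, $j_R-j_L$ is (\ref{mainF}).

For bosons, the acceleration term in (\ref{FB}) cancels the one in (\ref{yexp}). The part of $\mathcal J^\mu_S$ that is even in $t$ is
\begin{equation}
\mathcal J^\mu_{S,\rm even}=-\frac{S\,\omega^\mu}{\pi^2t^2}\left[1-\frac{(2S^2-1)\,t^2|\ov|^2}{6}\right]+O(t^2)\,.
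\label{JB}
\end{equation}
With $t\,\Theta_B=-1-\pi^2T^2t^2/3+\dots$, the residue gives one half of (\ref{mainB}) for the right-handed field. Subtracting the left-handed current gives (\ref{mainB}). The KVE coefficients are thus
\begin{equation}
\left(\lambda_1^S,\lambda_2^S\right)=
\begin{cases}
\left(\dfrac{S-8S^3}{12\pi^2}\,,\ -\dfrac{S}{4\pi^2}\right), & S\ \text{half-integer}\,,\\[10pt]
\left(\dfrac{2S^3-S}{3\pi^2}\,,\ 0\right), & S\ \text{integer}\,.
\end{cases}
\label{lambdas}
\end{equation}

The current of the RSA model is $j_{A,3/2}+2j_{A,1/2}$. Its $\omega^2$ coefficient is $-(3\cdot17+2)/(24\pi^2)=-53/(24\pi^2)$, and its other coefficients are five times those of the Dirac field. This is (\ref{rsa}), now valid to all orders and at any $\mu$. The agreement with the diagrammatic calculations \cite{PTZcve,PTZ} is an independent check of the method.

Comparing (\ref{lambdas}) with (\ref{NS}), we find for both statistics
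\begin{equation}
\lambda_1^S-\lambda_2^S=(-1)^{2S+1}\,\frac{S-2S^3}{3\pi^2}=32\,\mathscr N_S\,.
\end{equation}
By linearity, (\ref{relation}) also holds in each model (\ref{action}), without any subtraction. The first five models are listed in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
$s$ & $1/2$ (Dirac) & $1$ & $3/2$ (RSA) & $2$ & $5/2$\\ \hline
$\pi^2\lambda_1$ & $-1/24$ & $2/3$ & $-53/24$ & $32/3$ & $-175/12$\\
$\pi^2\lambda_2$ & $-1/8$ & $0$ & $-5/8$ & $0$ & $-7/4$\\
$384\pi^2\mathscr N$ & $1$ & $8$ & $-19$ & $128$ & $-154$
\end{tabular}
\caption{KVE coefficients from the density operator, and anomaly coefficients from the index theorem, for the models (\ref{action}) with both chiralities.}
\label{tab}
\end{table}

\section{Discussion}
\label{sec disc}

The calculation explains the linear dependence $\lambda_2^S\propto S$ that was guessed in \cite{PTZ}. For fermions the spin enters only through the generating function (\ref{genF}), and by (\ref{Dexp}) the relevant terms of $\Delta$ do not contain the acceleration. The whole $a^2$ term comes from the length of the chord, which is the same for all fields. The cubic growth of the anomaly is carried by the $\omega^2$ term alone. The coefficient $\sigma_T$ is linear in $S$, as in kinetic theory \cite{Huang}, and it equals $64\pi^2\mathscr N_S$ only for $S=1/2$ and $S=1$.

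The failure of (\ref{hypo}) for bosons also occurs for the photon. Consider the helicity current $K^\mu=\varepsilon^{\mu\nu\rho\sigma}A_\nu\partial_\rho A_\sigma$ of the Maxwell field, quantized in a covariant gauge. The gauge-dependent part of the propagator is a double gradient and drops out of $K^\mu$, so we may use $-\eta_{\sigma\nu}D(x)$. With $(\star M)^{\mu\rho}=\frac12\varepsilon^{\mu\rho\sigma\nu}M_{\sigma\nu}$, the kernel in (\ref{residue}) is
\begin{equation}
\mathcal J=\frac{(\star\sinh tM)\,\Lambda_{-t}X_t}{\pi^2(y^2)^2}\,.
\end{equation}
Its even part involves the odd part of $\Lambda_{-t}X_t$, which is $tu+t^3M^2u/6+\dots$. Put $b=|\av|^2-|\ov|^2$ and $c=-\ov\cdot\av$. Then
\begin{equation}
(\star M)u=-\omega\,,\qquad (\star M)M=c\,,\qquad M^3=bM+c\star\! M\,,\qquad \star(M^3)=b\star\! M-cM\,.
\end{equation}
The terms with $c$ cancel, and we obtain
\begin{equation}
\mathcal J^\mu_{\rm even}=-\frac{\omega^\mu}{\pi^2t^2}\left(1+\frac{b\,t^2}{6}\right)\left(1-\frac{t^2|\av|^2}{6}\right)+O(t^2)\,,\qquad
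\langle K^\mu\rangle=\left(\frac{T^2}{3}+\frac{\omega^2}{6\pi^2}\right)\omega^\mu\,.
\label{photon}
\end{equation}
This is one half of (\ref{mainB}) at $S=1$, as it should be for a real field. The difference $\lambda_1-\lambda_2=1/(6\pi^2)$ reproduces the photon anomaly $\mathscr N=1/(192\pi^2)$ of \cite{Vainshtein}, which is four times that of a Weyl fermion. Since $\lambda_2=0$, no change of sign or normalization can reconcile (\ref{photon}) with (\ref{hypo}). The current $K^\mu$ is not gauge invariant, and other treatments give a different $T^2$ term \cite{Golkar}. The value $T^2/3$ agrees with the massless limit of the vector field studied in \cite{PTZvector}.

This leads to a limitation of any formula such as (\ref{hypo}). A massless gauge field with $S\ge1$ has no gauge-invariant covariant helicity current \cite{Weinberg}, so $\lambda_1$ and $\lambda_2$ separately can depend on how the spin is realized. For example, describe spin 3/2 as in the Feynman gauge, by a vector-spinor with the Dirac action minus one spin 1/2 ghost contribution \cite{Alvarez}. The factor $F_{3/2}=3-2t^2|\ov|^2$ in (\ref{EF}) is then replaced by $\tr\Lambda_{-t}-1=3+t^2(|\av|^2-|\ov|^2)$. This gives $\pi^2(\lambda_1,\lambda_2)=(-9/8,\,5/8)$ instead of $(-17/8,\,-3/8)$. The difference is $-7/4$ in both cases, as the anomaly requires. Thus (\ref{hypo}) is a property of the family that contains the RSA model, for which it was inferred, and it does not hold for every description of the same helicities.

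\section{Conclusion}
\label{sec concl}

The equilibrium axial current of free conformal chiral fields of arbitrary spin has been reduced to a single residue, which is a cubic polynomial in the thermodynamic and kinematical variables. For the Rarita-Schwinger-Adler model this establishes the conjectured all-orders current and extends it to arbitrary right- and left-handed chemical potentials.

In the family of models that contains it, the conjectured KVE coefficients hold for every half-integer spin. For integer spin they are replaced by $\lambda_1^S=(2S^3-S)/(3\pi^2)$ and $\lambda_2^S=0$, in agreement with a direct calculation for the photon. For every spin, the difference of the two coefficients reproduces the gravitational chiral anomaly.

\end{document}
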